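# Sharp Limits for Recovering the Cross-Linked Structure of Network Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A co-evolution hypergraph groups the edges of a temporal network whose weights vary together. We determine how much data its exact recovery requires when each layer is estimated from noisy frames and the noise has unknown correlations across edges. Consider $N$ nodes, $m$ frames per window, hyperedges of at least $s\asymp N^2$ edges, fluctuations of amplitude at least $\varepsilon$, and noise covariances of norm at most $\kappa$. The critical number of windows is

$$T_*=16\log N\left[\frac1{m\varepsilon^2}+\frac{\kappa}{m(m-1)s\varepsilon^4}\right].$$

A polynomial-time procedure succeeds above $T_*$, and every procedure fails below it. The constant is exact when $\kappa=N^{o(1)}$ or the first term dominates; otherwise the threshold lies between $T_*/4$ and $2T_*$. We also identify a range in which every method that uses only the layers fails. For Gaussian node signals, we obtain a sharp threshold of $16\log N/\varepsilon^2$ frames in total.

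**Two measured connections can fluctuate together because the connections co-evolve or because their measurement errors are correlated. A sequence of adjacency matrices does not always reveal which explanation is right, but the frames from which those matrices were computed can. We use these frames to extract co-evolving edge sets with a guarantee that every edge is assigned correctly, and we show that no method can do so with asymptotically less data.**

## I. Introduction

Bassett, Wymbs, Porter, Mucha, and Grafton [1] called two edges *cross-linked* when their weight series have a significant Pearson correlation, and they collected cross-linked edges into hyperedges. They demonstrated the construction on oscillator and brain data, leaving open the choice of threshold and the role of observation time. Later studies applied it to task states and development [2,3]. Meta-connectivity [4] and edge functional connectivity [5] also start from edge–edge correlations. We know of no recovery guarantee for these methods.

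One difficulty is that edge weights are estimates. Windowing creates spurious fluctuations [6], and Novelli and Razi [7] showed that static correlations between nodes already produce structured correlations between edges. Their analysis provides a null model but does not recover the dynamic structure.

The sharpest related guarantees come from clustering. Ndaoud [8] and Chen and Yang [9] found exact-recovery thresholds for Gaussian mixtures with independent items, which here would mean independent noise on different edges. Li and Yang [10] allow dependent Gaussian noise, but their likelihood uses the true covariance and signal, and they do not give an efficient algorithm. Removing noise covariance by comparing replicates is classical in the analysis of variance and underlies cross-validated principal components [11]. Its high-dimensional theory includes spectral limits [12] and rates for sparse estimation [13].

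We combine this replicate idea with the familiar strategy of spectral initialization followed by refinement [8]. Our contribution is the exact-recovery threshold when the temporal profiles, the number of hyperedges, and the noise covariance are all unknown. The noise can be non-Gaussian and can change between windows. Proofs are in the Supplemental Material.

## II. Cross-Link Structure from Repeated Frames

Let $E=N(N-1)/2$ and $\ell=\log N$. We write $|\cdot|$ for Euclidean norm, $\|\cdot\|$ for operator norm, and $\|\cdot\|_p$ for $L^p$ norm. In frame $r\le m$ of window $t\le T$, we observe

$$Y_{t,r}=\mu+d_t+\xi_{t,r}\in\mathbb R^E,\qquad \sum_t d_t=0 .$$

The true weights $\mu+d_t$ are deterministic and need not be smooth or stationary. The noise vectors are centered and independent. Within window $t$, they have a common law with covariance $\Gamma_t$. The *layer* $A_t$ is the average of the frames in that window.

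The true cross-links are the entries of $C=T^{-1}\sum_t d_td_t^\top$. By contrast, the sample covariance of the layers has expectation

$$C+\frac{1-1/T}{m}\cdot\frac1T\sum_t\Gamma_t. \tag{1}$$

The second term persists as $T$ grows. Permuting each edge series separately destroys the off-diagonal parts of both terms, so that null model cannot separate them.

**Assumptions.** Fix a large constant $K$.

- **(A1) Hyperedges.** $C=BB^\top+C_0$. The $\eta\ge1$ columns of $B$ have disjoint supports $h_1,\dots,h_\eta$, each with at least $s$ edges. Nonzero entries of $B$ have modulus at least $\varepsilon$. Also $C_0\succeq0$, $\|C_0\|\le s\varepsilon^2/\ell$, $C_{ee}\le K\varepsilon^2$, and $|d_{t,e}|\le K\varepsilon\ell$.
- **(A2) Noise level.** $(\Gamma_t)_{ee}\le1$ and $\|\Gamma_t\|\le\kappa$.
- **(A3) Tails.** There is $\Gamma\succeq0$ with $\Gamma_{ee}\le K$ and $\|\Gamma\|\le K\kappa$ such that, for all $u$ and $p\ge2$,
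$$\|\langle u,\xi_{t,r}\rangle\|_p\le p\,(u^\top\Gamma u)^{1/2},\qquad \big\||\xi_{t,r}|\big\|_p\le K(\sqrt E+p\sqrt\kappa).$$

When $C_0=0$, the $h_k$ are the nontrivial connected components of the noiseless cross-link graph, as in [1]. The term $C_0$ allows idiosyncratic dynamics and small groups. *Exact recovery* means returning $\{h_1,\dots,h_\eta\}$ with no edge added, omitted, or misplaced.

We let $N\to\infty$ with

$$E/K\le s\le E/2,\qquad 1\le\kappa\le E/\ell^4,\qquad m\varepsilon^2\le\ell^{-7},\qquad T\le N^K. \tag{2}$$

The third condition is a weak-signal regime: one window cannot resolve the fluctuation of one edge.

**Extraction.** Let $m\ge2$. For a set $S$ of windows with grand mean $\bar Y_S$, define

$$\hat C_S=\frac1{|S|\,m(m-1)}\sum_{t\in S}\sum_{r\ne r'}(Y_{t,r}-\bar Y_S)(Y_{t,r'}-\bar Y_S)^\top .$$

The procedure needs only the resolution parameters $s$ and $\varepsilon$.

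1. Choose a uniformly random set $P$ of $\lceil T/\sqrt\ell\rceil$ windows, and let $Q$ be the rest.
2. Take the eigenpairs $(\hat\lambda_k,\hat u_k)$ of $\hat C_P$ with $\hat\lambda_k>s\varepsilon^2/2$. Let $V$ have columns $\hat u_k/\hat\lambda_k^{1/2}$.
3. Let $\hat b_e$ be row $e$ of $\hat C_QV$. Retain the edges with $|\hat b_e|>\varepsilon/2$.
4. Compare retained edges by the angle between the lines spanned by their rows. Call an edge *central* if at least $s/2$ retained edges lie within $2^\circ$ of it. Choose a maximal set of central edges with mutual angles above $45^\circ$, and assign each retained edge to the nearest one.

Each step takes polynomial time.

## III. Networks with Correlated Noise

Define

$$\theta=\frac{ms\varepsilon^2}{\kappa},\qquad \tau^2=\frac1m+\frac{\kappa}{m(m-1)s\varepsilon^2},\qquad T_*=\frac{16\ell\,\tau^2}{\varepsilon^2}.$$

The ratio $\theta$ measures how visible a whole hyperedge is in one window.

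**Theorem 1.** *Assume (2), $m\ge2$, and $T/T_*\to c\in(0,\infty]$.*

*(a) Suppose that $c>1$ and either $\kappa\le N$ or $\theta\to\infty$, or that $c>2$. Then the procedure achieves exact recovery with probability tending to one, uniformly over networks satisfying (A1)–(A3).*

*(b) Suppose that $c<1$ and either $\kappa=N^{o(1)}$ or $\theta\to\infty$, or that $c<1/4$. Then the worst-case probability of exact recovery tends to zero for every procedure, regardless of running time.*

The first term of $T_*$ is needed even when the temporal profiles are known. The second is the cost of learning them. For comparison, take two equal groups with independent unit Gaussian noise and profiles at root-mean-square distance $\varepsilon$. In our variables, the cutoff of [9] is

$$T=8\log E\left[\frac1{m\varepsilon^2}+\frac4{m^2E\varepsilon^4}\right].$$

Unknown dependence introduces the factor $\kappa$ and replaces $m^2$ by $m(m-1)$. The lower bound shows that the $m$ same-frame products in each window cannot improve the worst case.

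Keeping the individual frames is essential.

**Theorem 2.** *Assume (2), $m\ge1$, $T\to\infty$, and $m^2\varepsilon^4s\le\kappa/200$. For every procedure that uses only the layers $A_1,\dots,A_T$, the worst-case probability of exact recovery over (A1)–(A3) tends to zero.*

This covers every threshold and community-detection rule applied to the edge–edge correlations of the layers. Single-frame edge series are the case $m=1$. The hypothesis holds whenever $\theta\le\ell^7/200$. In this range, with $m\ge2$, our procedure succeeds after order $T_*$ windows, while no polynomial number of layers suffices.

## IV. Networks of Gaussian Signals

In a common model of functional connectivity, frames are independent vectors $x_{t,r}\sim\mathcal N(0,\Sigma_t)$ of node activities, and the observation on edge $ij$ is $x_ix_j$. Its noise covariance with edge $kl$ is $\Sigma_{ik}\Sigma_{jl}+\Sigma_{il}\Sigma_{jk}$ [7]. Static correlations therefore enter (1) directly. Nevertheless, they do not raise the threshold.

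**Theorem 3.** *Suppose that $(\Sigma_t)_{ii}\le1$ and $\|\Sigma_t\|\le K_1$ for a fixed $K_1\ge2$, and that the off-diagonal entries satisfy (A1). Assume (2) with $\kappa=K_1^2$, together with $m\ge2$ and $m\varepsilon^2N^2\to\infty$. Let $mT\varepsilon^2/(16\ell)\to c>0$.*

*If $c>1$, the procedure achieves exact recovery with probability tending to one. If $c<1$ and $\varepsilon^2\le1/(100N)$, the worst-case success probability over this class tends to zero for every procedure, even if the temporal profiles are revealed.*

A comparison of scales shows the gain from pooling edges. A true cross-link contributes order $m\varepsilon^2$ to a Pearson coefficient, whereas the significance cutoff of [1] has order $\sqrt{\ell/T}$. The first exceeds the second only when $T\gtrsim\ell/(m\varepsilon^2)^2$. For $m=2$ and $\varepsilon^2\asymp1/N$, this means order $N^2\log N$ windows. Our procedure needs order $N\log N$.

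## V. Methodological Considerations & Future Directions

First, the results are asymptotic and concern hyperedges that contain a fixed fraction of all edges and have mutually uncorrelated profiles. We have not determined the threshold for small or overlapping hyperedges.

Second, noise must be independent between frames. Autocorrelated imaging data, coherence weights, and oscillator ensembles that reuse the same runs across time need further analysis. We report no simulations or data analyses. Theorem 2 is a worst-case statement over (A1)–(A3), and it does not show that any published empirical hyperedge is spurious.

Finally, when $\kappa$ grows polynomially and $\theta$ stays bounded, our bounds differ by a factor of at most eight. The exact constant there remains open.

## Conclusion

Correlated measurement errors can make co-evolution hypergraphs unidentifiable from layers alone. Two frames per window restore identifiability. For large hyperedges, a polynomial-time procedure then reaches the information-theoretic limit, with the exact constant in the regimes stated above.

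---

# Supplemental Material

This supplement contains:

1. Moment and tail estimates.
2. The proof of Theorem 1(a).
3. The proofs of Theorems 1(b) and 2.
4. The proof of Theorem 3.

Constants in $\lesssim$ depend only on $K$ and $c$. All $o(1)$ terms are uniform over the class. "With high probability" means with probability tending to one.

## 1. Moment and Tail Estimates

Besides textbook inequalities, we use three published results.

- **(F1)** [14] For martingale differences and $p\ge2$, $\|\sum D_i\|_p^2\le(p-1)\sum\|D_i\|_p^2$.
- **(F2)** [15] A polynomial $q$ of degree at most two in Gaussian variables satisfies $\|q\|_p\le(p-1)\|q\|_2$ for $p\ge2$.
- **(F3)** [16, Theorem 2] Let $W_1,\dots,W_J$ be i.i.d. and centered, with covariance $\Sigma$ and $\|\langle u,W_1\rangle\|_6\le c_0\|\langle u,W_1\rangle\|_2$ for all $u$. Let $\tilde W_j=W_j\mathbf 1\{|W_j|\le R\}$, where $R^4=J\|\Sigma\|\operatorname{tr}\Sigma$. There are $c_1,c_2$, depending only on $c_0$, such that $J\ge c_1\operatorname{tr}\Sigma/\|\Sigma\|$ implies
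$$\mathbb E\Big\|\frac1J\sum_j(\tilde W_j\tilde W_j^\top-\mathbb E\tilde W_j\tilde W_j^\top)\Big\|\le c_2\sqrt{\|\Sigma\|\operatorname{tr}\Sigma/J}.$$

Let $\bar\xi_t$ be the mean noise in window $t$, and put $X_t=\sqrt m\,\bar\xi_t$. Then

$$\|\langle u,X_t\rangle\|_p\le p^{3/2}(u^\top\Gamma u)^{1/2},\qquad \big\||X_t|\big\|_\ell\lesssim\sqrt E. \tag{S1}$$

The first bound follows from (F1) and (A3). For the second, let $S_k=\sum_{r\le k}\xi_{t,r}$ and $x=\||S_m|\|_\ell$. By Jensen's inequality, $\||S_k|\|_\ell\le x$. Expand

$$|S_m|^2=\sum_r|\xi_{t,r}|^2+2\sum_r\langle\xi_{t,r},S_{r-1}\rangle.$$

Applying (A3) conditionally, and then (F1) with $p=\ell/2$, gives $x^2\lesssim mE+\ell^{3/2}\sqrt{m\kappa}\,x$. Since $\kappa\le E/\ell^4$, we get $x\lesssim\sqrt{mE}$.

**Lemma 1.** *Let $\ell^2\le J\le N^K$. If $X_1,\dots,X_J$ are independent centered vectors satisfying (S1), then*

$$\mathbb E\Big\|\frac1J\sum_j(X_jX_j^\top-\mathbb EX_jX_j^\top)\Big\|\lesssim\sqrt{\kappa E/J}+E/J .$$

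*Proof.* Choose independent uniform indices $I_1,\dots,I_J$, and let $X_i'$ be a fresh copy of $X_{I_i}$. Put $W_i=X_i'+g_i$, where the $g_i$ are independent centered Gaussians with covariance

$$\Gamma+I+\omega(E/J)u_0u_0^\top .$$

Here $u_0$ is a unit vector and $\omega$ is a large constant.

The $W_i$ satisfy the norm equivalence in (F3) with $c_0$ independent of $\omega$. For large $N$, their covariance obeys $E\le\operatorname{tr}\Sigma\le c_3E$ and $\||W_i|\|_\ell\le c_3\sqrt E$, with $c_3$ also independent of $\omega$. Moreover, $\omega E/J\le\|\Sigma\|\lesssim\kappa+\omega E/J$.

For large $\omega$, (F3) therefore applies, and $R\ge\omega^{1/4}\sqrt E$. Truncation costs at most twice

$$\mathbb E|W_i|^2\mathbf 1\{|W_i|>R\}\le c_3^2E\,(c_3\omega^{-1/4})^{\ell-2}\le E/J .$$

Hence the claimed bound holds for the $W_i$. Averaging over the $g_i$ and using Jensen's inequality gives it for the $X_i'$.

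Recenter each $X_i'X_i'^\top$ conditionally on $I_i$, which costs at most a factor of two. Conditional on the indices, delete the terms whose index has appeared before. These terms are independent and centered, so deletion cannot increase the expected norm. Finally, average over the index set. Each $j$ appears with the same probability $1-(1-1/J)^J\ge1/2$, so Jensen's inequality completes the proof. ∎

**Lemma 2.** *Let $\ell^8\le J\le N^K$. Let $D_1,\dots,D_J$ be independent and centered, with average variance at most $(\sigma^2+o(1))\tau^2$. Suppose that $\|D_j\|_p\lesssim\ell^3\tau$ for $p=(K+3)\ell$. For fixed $x,\sigma>0$,*

$$\mathbb P\Big(\Big|\frac1J\sum_jD_j\Big|>x\tau\sqrt{\ell/J}\Big)\le N^{-x^2/(2\sigma^2)+o(1)}+N^{-3}.$$

*Proof.* Truncate at a level $y\asymp\ell^3\tau$ with $y\ge\mathrm e\max_j\|D_j\|_p$. Some term is altered with probability at most $J\mathrm e^{-p}\le N^{-3}$. Each mean shifts by at most $y\mathrm e^{-p}=o(\tau\sqrt{\ell/J})$. In Bernstein's inequality, the ratio of the range term to the variance term is $O(\ell^{7/2}/\sqrt J)=o(1)$. The bound follows. ∎

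## 2. Recovery Above the Threshold

Here $T\ge T_*\ge16\ell^8$ for large $N$. Write $\operatorname{av}_S$ for an average over $t\in S$. Expanding the estimator gives

$$\hat C_S=C_S+F_S+F_S^\top+\operatorname{av}_SU_t-Z_SZ_S^\top, \tag{S2}$$

where

$$C_S=\operatorname{av}_Sd_td_t^\top,\qquad F_S=\operatorname{av}_S\bar\xi_td_t^\top,\qquad Z_S=\operatorname{av}_S(d_t+\bar\xi_t),$$

$$U_t=\frac{\sum_{r\ne r'}\xi_{t,r}\xi_{t,r'}^\top}{m(m-1)}=\frac{(X_tX_t^\top-\Gamma_t)-m^{-1}\sum_r(\xi_{t,r}\xi_{t,r}^\top-\Gamma_t)}{m-1}.$$

**Step 1: the random split.** Apply Hoeffding's inequality for sampling without replacement, using $|d_{t,e}|\le K\varepsilon\ell$ and $|P|\ge\ell^{7}$. With high probability, for both $S=P$ and $S=Q$,

$$\max_{a,b}|(C_S-C)_{ab}|=o(\varepsilon^2),\qquad \max_e|\operatorname{av}_Sd_{t,e}|=o(\varepsilon). \tag{S3}$$

Fix such a split. Since $E\le Ks$, we have $\|C_S-BB^\top\|=o(s\varepsilon^2)$.

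**Step 2: the initial estimate.** Independence gives

$$\mathbb E\|F_P\|_{\rm Frob}^2\lesssim\frac{E^2\varepsilon^2}{m|P|},\qquad \mathbb E|Z_S|^2\le o(E\varepsilon^2)+\frac E{m|S|}.$$

Apply Lemma 1 to the $X_t$, and separately to the $\xi_{t,r}$ for each $r$. This gives

$$\mathbb E\|\operatorname{av}_PU_t\|\lesssim\frac1m\left(\sqrt{\frac{\kappa E}{|P|}}+\frac E{|P|}\right).$$

The condition $T\ge T_*$ implies that both $m\varepsilon^2|P|$ and $m^2s\varepsilon^4|P|/\kappa$ are at least $16\sqrt\ell$. Thus, with high probability,

$$\|\hat C_P-BB^\top\|=o(s\varepsilon^2),\qquad |Z_Q|^2=o(s\varepsilon^2). \tag{S4}$$

The nonzero eigenvalues of $BB^\top$ are at least $s\varepsilon^2$. By Weyl's inequality, $V$ has exactly $\eta$ columns, and $\|V\|^2\le(1+o(1))/(s\varepsilon^2)$. Note that $\eta\le K$.

Since $V^\top\hat C_PV=I$, both $V^\top BB^\top V$ and $V^\top C_QV$ equal $I+o(1)$. In particular, $V^\top B=O+o(1)$ for an orthogonal matrix $O$. We now condition on the data in $P$, which are independent of those in $Q$.

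**Step 3: the bias.** Let $b_e$ be row $e$ of $B$, viewed as a column vector. Each row of $C_Q-C$ has norm $o(\varepsilon^2\sqrt E)$, by (S3). The same holds for $C_0$, because $(C_0^2)_{ee}\le\|C_0\|C_{ee}$. Hence row $e$ of $C_QV$ is $Ob_e+o(\varepsilon)$, uniformly in $e$.

Lemma 2 with $D_t=\bar\xi_{t,e}$, together with (S3), gives $\max_e|Z_{Q,e}|=O(\varepsilon)$ with high probability. By (S4), $|V^\top Z_Q|=o(1)$. The last term of (S2) thus contributes $o(\varepsilon)$ to every row.

**Step 4: the fluctuations.** Fix a unit vector $z\in\mathbb R^\eta$ and put $v=Vz$. We have shown that

$$\langle\hat b_e-Ob_e,z\rangle=\operatorname{av}_QD_t+o(\varepsilon),$$

where

$$D_t=\langle v,d_t\rangle\bar\xi_{t,e}+d_{t,e}\langle v,\bar\xi_t\rangle+(U_tv)_e.$$

The $D_t$ are independent and centered. We have $|\langle v,d_t\rangle|\lesssim\ell$. By (S1), (A3), and Hölder's inequality, the three terms have $L^p$ norms $O(\ell^{5/2}\tau)$, $O(\ell^{5/2}\tau)$, and $O(\ell^3\tau)$ for $p\asymp\ell$.

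The first term has average variance at most $v^\top C_Qv/m=(1+o(1))/m$. The second has average variance $O(\kappa/(sm))=o(1/m)$. The third is uncorrelated with both, because each cross moment contains a frame that occurs only once. Its variance is

$$\frac{(\Gamma_t)_{ee}\,v^\top\Gamma_tv+(\Gamma_tv)_e^2}{m(m-1)}. \tag{S5}$$

Each term in the numerator is at most $\kappa|v|^2$. Consequently:

- Every edge has average variance at most $(2+o(1))\tau^2$.
- If $\theta\to\infty$, then (S5) is $o(1/m)$, and every edge has average variance at most $(1+o(1))\tau^2$.
- Since $\sum_e(\Gamma_tv)_e^2\le\kappa^2|v|^2$, at most $\kappa\ell$ edges have $\operatorname{av}_Q(\Gamma_tv)_e^2>\kappa|v|^2/\ell$. All other edges have average variance at most $(1+o(1))\tau^2$.

Suppose that $\kappa\le N$ or $\theta\to\infty$. For any fixed $x>2$, Lemma 2 bounds the probability that some edge has $|\operatorname{av}_QD_t|>x\tau\sqrt{\ell/|Q|}$ by

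$$N^{2-x^2/2+o(1)}+N^{1-x^2/4+o(1)}+N^{-1}\to0. \tag{S6}$$

Without either condition, any $x>2\sqrt2$ works.

Now $|Q|\sim T$ and $\tau\sqrt{\ell/T}=(\varepsilon/4)\sqrt{T_*/T}$. Take a union bound over a sufficiently fine finite net of unit vectors $z$. Under either hypothesis of part (a), with high probability,

$$\max_e|\hat b_e-Ob_e|<\varepsilon/2. \tag{S7}$$

The variance of $\operatorname{av}_QD_t$ is $O(\varepsilon^2/\ell)$. By Chebyshev's and Markov's inequalities, all but $o(E)$ edges also have error at most $\varepsilon/100$. Call these edges *good*.

**Step 5: the grouping.** By (S7), the retained edges are exactly those in $\bigcup_kh_k$. For $e\in h_k$, the vectors $Ob_e$ lie on one line, and these $\eta$ lines are orthogonal. Each retained edge is within $30^\circ$ of its own line, and each good retained edge is within $1^\circ$.

Every good retained edge is therefore central. Conversely, a central edge is within $2^\circ$ of a good edge, so it is within $3^\circ$ of one of the lines, which must be its own. The procedure thus chooses exactly one representative per hyperedge. Each retained edge is within $33^\circ$ of its own representative and at least $57^\circ$ from the others. This proves Theorem 1(a). ∎

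## 3. Least Favorable Networks

We place a prior on networks and show that exchanging two edges increases the posterior probability. Such local comparisons are standard for exact recovery [9,10]. The new ingredient is a noise correlation that masks membership in the hyperedge.

**Construction.** Fix a small $\delta>0$, and put

$$a=(1+\delta)^2\varepsilon,\qquad \alpha=a\sqrt m,\qquad \vartheta=\alpha^2s/\kappa,\qquad L=\lfloor s/(\kappa\ell^2)\rfloor.$$

Fix a core $H$ of $s$ edges, and let $u=\mathbf 1_H/\sqrt s$. Choose a uniformly random set $X$ of $L$ other edges. With independent standard Gaussian scalars $f_t,g_{t,r}$ and vectors $z_{t,r}$, set

$$Y_{t,r}=af_t\mathbf 1_{H\cup X}+(\sqrt\kappa\,u-\beta\mathbf 1_X)g_{t,r}+(I-uu^\top)z_{t,r}, \tag{S8}$$

where

$$\beta=\frac{\alpha\sqrt\vartheta}{1+(m-1)(1+\vartheta)}.$$

We have $\beta^2\le\alpha^2/\vartheta=\kappa/s$. The noise variances are therefore $1+o(1)$. The noise covariance has norm at most

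$$\kappa+2\beta\sqrt{\kappa L}+\beta^2L=(1+o(1))\kappa.$$

With high probability, $f$ has empirical variance $1+o(1)$ and maximum modulus $O(\sqrt\ell)$. After dividing all data by $1+\delta$ and absorbing the mean of $f$ into $\mu$, the network then satisfies (A1)–(A3). Its only hyperedge is $H\cup X$. It suffices to show that the Bayes probability of recovering $X$ tends to zero.

**The posterior.** In each window, apply an orthogonal transformation to the frame index whose first row is $(1,\dots,1)/\sqrt m$. Keep the same symbols for the transformed Gaussians. Apart from independent noise, the core reveals exactly

$$y_t=\sqrt\vartheta f_t+g_{t,1},\qquad g_{t,r}\quad(r\ge2).$$

Each edge outside the core supplies $Y_e=\mathbf 1_{\{e\in X\}}W+z_e\in\mathbb R^{Tm}$, where

$$W_{t,1}=\alpha f_t-\beta g_{t,1},\qquad W_{t,r}=-\beta g_{t,r}\quad(r\ge2).$$

Let $\Pi$ project onto the $T$ coordinates $(t,1)$. Conditional on the core, $W=M+\nu G$, where $G$ is standard Gaussian on the range of $\Pi$ and

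$$M_{t,1}=\frac{\alpha\sqrt\vartheta-\beta}{1+\vartheta}\,y_t,\qquad M_{t,r}=-\beta g_{t,r},\qquad \nu^2=\frac{(\alpha+\beta\sqrt\vartheta)^2}{1+\vartheta}\le\frac{4\alpha^2}{1+\vartheta}.$$

Our choice of $\beta$ minimizes

$$\frac{\mathbb E|M|^2}{T}=\frac{(\alpha\sqrt\vartheta-\beta)^2}{1+\vartheta}+(m-1)\beta^2.$$

The minimum is $\alpha^2/[1+m/((m-1)\vartheta)]$, which lies between $\varepsilon^2/\tau^2$ and $(1+\delta)^8\varepsilon^2/\tau^2$. Each window contributes a nonnegative Gaussian quadratic form to $|M|^2$, with variance at most twice its squared mean. Hence, with high probability,

$$(4-o(1))\sqrt{c\ell}\le|M|\le(4+o(1))(1+\delta)^4\sqrt{c\ell}. \tag{S9}$$

Also $T\lesssim\ell(1+1/\vartheta)/\alpha^2$, so

$$L\nu^4T\lesssim L\ell\kappa/s\le1/\ell,\qquad \nu^2\lesssim\ell^{-7}. \tag{S10}$$

For a candidate $L$-set $X'$, put $S=\sum_{e\in X'}Y_e$. Its likelihood given $W$ is proportional to $\exp(\langle S,W\rangle-L|W|^2/2)$. Integrating over $G$ shows that its log posterior is, up to a constant,

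$$\Phi(X')=\langle S,M\rangle+\frac\lambda2|\Pi(S-LM)|^2,\qquad \lambda=\frac{\nu^2}{1+L\nu^2}\le\nu^2.$$

**Exchanging two edges.** Replace $e\in X$ by $e'\notin H\cup X$. The change in $\Phi$ is

$$\langle z_{e'}-z_e,M\rangle-|M|^2-\nu\langle G,M\rangle+\rho_{ee'}. \tag{S11}$$

Here, with $\Delta_j=\Pi(Y_j-M)$ and $R=\sum_{j\in X\setminus\{e\}}\Delta_j$,

$$\rho_{ee'}=\lambda\langle R,\Pi(z_{e'}-z_e-M)\rangle-\lambda\nu\langle R,G\rangle+\frac\lambda2(|\Delta_{e'}|^2-|\Delta_e|^2).$$

Condition on $X$ and on a core satisfying (S9). The vector $R$ is centered Gaussian, independent of $z_e$ and $z_{e'}$, with coordinate variance at most $L\nu^2/\lambda$. Since $|M|^2\lesssim\ell\le T$, the three terms have $L^2$ norms bounded by constant multiples of

$$\sqrt{L\nu^4T},\qquad L\nu^4T+\sqrt{L\nu^4T},\qquad \nu^2(\ell+\nu^2T+\sqrt T).$$

All are $o(1)$ by (S10). Apply (F2) with $p=5\ell$ and take a union bound over at most $N^4$ pairs. This gives $\max|\rho_{ee'}|=o(\ell)$ with high probability. Also $\nu\langle G,M\rangle=o(\ell)$ with high probability.

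The variables $\langle z_j,M\rangle/|M|$ are independent standard Gaussians, and there are at least $E/3$ choices of $e'$. The largest value of (S11) is therefore at least

$$|M|\big(2\sqrt\ell+\sqrt{2\log L}-|M|\big)-o(\ell). \tag{S12}$$

By (S9), this is positive for small $\delta$ when $c<1/4$. If $\kappa=N^{o(1)}$, then $\log L=(2-o(1))\ell$, and it is positive whenever $c<1$. In both cases, the true set is not a posterior mode with high probability. A posterior mode maximizes the probability of exact recovery, so that probability tends to zero for every procedure.

If $\theta\to\infty$, use independent standard Gaussian noise instead, take $L=\lfloor(E-s)/2\rfloor$, and reveal $f$. Then $W=M$ is known, $\nu=0$, and $|M|^2\sim\alpha^2T$. Since $T_*\sim16\ell/(m\varepsilon^2)$, (S9) and (S12) hold again, with $\log L\sim2\ell$. This proves Theorem 1(b). ∎

**Proof of Theorem 2.** Use (S8) with $a=3\varepsilon$, $X=\{e_0\}$ uniform outside $H$, and $\beta=\alpha\sqrt\vartheta$. Then

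$$\beta^2=81m^2\varepsilon^4s/\kappa<1/2.$$

Multiply the $z$-noise on $e_0$ by $(1-\alpha^2-\beta^2)^{1/2}$. The noise variances are at most $2$, and the covariance norm is at most $\kappa+2$. After division by two, the network satisfies (A1)–(A3) with high probability.

Before this rescaling, $\sqrt m A_{t,e_0}$ is standard Gaussian under the prior. Its covariance with $y_t$ is $\alpha\sqrt\vartheta-\beta=0$. By joint Gaussianity, it is independent of all other layer entries, just as for an edge outside the hyperedge. The law of the layers thus does not depend on $e_0$, and the Bayes success probability is at most $1/(E-s)$. ∎

## 4. Gaussian Signals

**Recovery.** Given $u\in\mathbb R^E$, let $U$ be the corresponding symmetric matrix with zero diagonal. Then

$$\operatorname{Var}\langle u,\xi_{t,r}\rangle=\tfrac12\operatorname{tr}(U\Sigma_tU\Sigma_t)\le K_1^2|u|^2 .$$

By (F2), the first part of (A3) holds with $\Gamma=K_1^2I$. The second follows from $|\xi_{t,r}|\le|x_{t,r}|^2+N$ and Gaussian norm concentration, after enlarging $K$.

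The only departure from (A2) is that the variance of edge $e$ is bounded by $1+(\mu_e+d_{t,e})^2\le2$, rather than by $1$. Since $\sum_e\mu_e^2\le K_1N$, all but $O(N\ell)$ edges have $\mu_e^2\le1/\ell$. These edges have variance at most $1+o(1)$ in every window.

Steps 1–3 of Section 2 change only in their constants. In Step 4, $\theta\to\infty$ makes (S5) negligible. The average variance is at most $(1+o(1))\tau^2$, except on $N^{1+o(1)}$ edges where it is at most $(2+o(1))\tau^2$. Thus (S6) still applies, and Step 5 gives exact recovery for $c>1$.

**Impossibility.** Put $n=mT$, $a=(1+\delta)\varepsilon$, and $f_t=(-1)^t$. Reserve two sets $I,J$ of $q=\lfloor N/\ell\rfloor$ nodes each.

On the remaining nodes, use covariance $\mathrm{Id}+af_t\Omega$, where $\Omega$ is symmetric with zero diagonal, off-diagonal entries $\pm1$, and norm at most $3\sqrt N$. A random sign matrix has this property with high probability. Since $\varepsilon^2\le1/(100N)$, this covariance is positive definite with norm at most $2$. It supplies at least $s$ hyperedge members.

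Independently, let the signals $x_i$, $i\in I$, be standard Gaussians. For $j\in J$, set

$$x_j=af_t\sum_{i\in I}\sigma_{ij}X_{ij}x_i+\omega z_j,\qquad \omega^2=1-a^2q=1-o(1).$$

The $z_j$ are independent standard Gaussians. The $\sigma_{ij}$ are independent random signs that we reveal, and the $X_{ij}$ are independent fair bits.

All variances are at most one. With high probability, the matrix $(\sigma_{ij}X_{ij})$ has norm $O(\sqrt q)$, so $\|\Sigma_t\|\le2$. Covariances within $J$ are static because $f_t^2=1$. Hence (A1) holds with $C_0=0$, and $X_{ij}$ indicates membership in the single hyperedge.

Let $\tilde x_i\in\mathbb R^n$ collect the values $f_tx_i$, and collect the $z_j$ likewise. Changing $X_{ij}$ from $0$ to $1$ changes the log posterior by

$$\frac{a|\tilde x_i|}{\omega}\left(\zeta_{ij}-\frac{a|\tilde x_i|}{2\omega}\right),\qquad \zeta_{ij}=\frac{\sigma_{ij}\langle\tilde x_i,z_j\rangle}{|\tilde x_i|}.$$

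Since $n\gg\ell$, with high probability $|\tilde x_i|^2\sim n$ and $\langle\tilde x_i,\tilde x_{i'}\rangle=o(n)$ uniformly for $i\ne i'$. Conditionally, the $\zeta_{ij}$ on the $N^{2-o(1)}$ zero entries are then standard Gaussians with pairwise correlations $o(1)$.

Slepian's comparison with an equicorrelated family gives $\max\zeta_{ij}\ge(2-o(1))\sqrt\ell$ with high probability. Meanwhile,

$$\frac{a|\tilde x_i|}{2\omega}\sim2(1+\delta)\sqrt{c\ell}.$$

For $c<1$ and small $\delta$, some change increases the posterior. The Bayes success probability therefore tends to zero. ∎
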